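\documentclass{article}
\usepackage{tikz}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}

\title{Disproving the local Chv\'atal--Erd\H{o}s conjecture for hamiltonicity of connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph satisfies the \emph{local Chv\'atal--Erd\H{o}s condition} if every closed neighborhood induces a subgraph whose independence number is at most its connectivity. In 2008, Saito conjectured that every connected graph of order at least 3 satisfying this condition is hamiltonian, which would unify the theorems of Chv\'atal--Erd\H{o}s and Oberly--Sumner. In this paper, we disprove the conjecture by a graph of order 19. We also construct $K_{1,5}$-free counterexamples of order $n$ whose longest paths have only $O(n^{\sigma})$ vertices, $\sigma<1$, even when the minimum degree and the local connectivity at the centers of claws are arbitrarily large. Moreover, deciding hamiltonicity under the condition is NP-complete. Finally, we characterize the forbidden stars that force a Hamilton cycle, or a spanning $\varTheta$-subgraph, in connected, locally connected graphs whose claw centers are pairwise nonadjacent and have 3-connected neighborhoods.
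\end{abstract}

\section{Introduction}

All graphs are finite and simple unless they are called multi-graphs. Undefined terms can be found in Bondy and Murty \cite{BM}.

Let $G$ be a graph, $v\in V(G)$ and $X\subseteq V(G)$. We write $N(v)$ for the neighborhood of $v$, $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $\langle X\rangle$ for the subgraph induced by $X$. Set $B(v)=\langle N(v)\cup\{v\}\rangle$. The independence number and the connectivity are denoted by $\alpha$ and $\kappa$, where $\kappa(K_n)=n-1$. The graph $G$ is \emph{locally connected} (\emph{locally $k$-connected}) if every $\langle N(v)\rangle$ is connected ($k$-connected). It is \emph{$H$-free} if no induced subgraph is isomorphic to $H$. The \emph{claw} is $K_{1,3}$, and a vertex is a \emph{center} if it has three pairwise nonadjacent neighbors. A \emph{$\varTheta$-graph} is a union of three internally disjoint paths between two vertices. A hamiltonian graph other than a cycle has a spanning $\varTheta$-subgraph, and a graph with a spanning $\varTheta$-subgraph has a Hamilton path.

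Forbidden subgraph conditions for these properties are well understood when few subgraphs are forbidden. For 2-connected graphs, see Faudree and Gould \cite{FG} on Hamilton cycles, and Li, Sang and Wang \cite{LSW} on spanning $\varTheta$-subgraphs. The proofs in \cite{LSW} rely on the following two classical theorems.

\begin{theorem}[Chv\'atal and Erd\H{o}s \cite{CE}]\label{ThCE}
A graph $G$ of order at least $3$ with $\alpha(G)\leq\kappa(G)$ is hamiltonian.
\end{theorem}

\begin{theorem}[Oberly and Sumner \cite{OS}]\label{ThOS}
Every connected, locally connected claw-free graph of order at least $3$ is hamiltonian.
\end{theorem}

It is a long-standing problem to extend Theorem \ref{ThOS} to graphs that contain claws, paying for larger induced stars by higher local connectivity. Oberly and Sumner \cite{OS} conjectured that every connected, locally $k$-connected $K_{1,k+2}$-free graph of order at least 3 is hamiltonian. The hypothesis of Theorem \ref{ThOS} says that $\alpha(B(v))\leq 2\leq\kappa(B(v))$ for every vertex $v$. We say that $G$ satisfies the \emph{local Chv\'atal--Erd\H{o}s condition} if
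$$\alpha(B(v))\leq\kappa(B(v))\quad\mbox{for every }v\in V(G).$$
Saito proposed that this is the principle behind both theorems.

\begin{conjecture}[Saito \cite{Sa}]\label{CoSaito}
Every connected graph of order at least $3$ satisfying the local Chv\'atal--Erd\H{o}s condition is hamiltonian.
\end{conjecture}

Conjecture \ref{CoSaito} contains the conjecture of Oberly and Sumner. Its main support is the next theorem, and further supporting results were given by van Aardt et al.\ \cite{ADFOW}.

\begin{theorem}[Chen, Saito and Shan \cite{CSS}]\label{ThCSS}
Every connected graph of order at least $3$ satisfying the local Chv\'atal--Erd\H{o}s condition is $1$-tough and has a $2$-factor.
\end{theorem}

Our first main result shows that Conjecture \ref{CoSaito} is false, and that the condition does not even force a path through a positive proportion of the vertices.

\begin{theorem}\label{ThMain}
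Let $\mathcal{C}$ be the class of connected graphs satisfying the local Chv\'atal--Erd\H{o}s condition.
\begin{itemize}
\item[(1)] There is a non-hamiltonian graph in $\mathcal{C}$ with $19$ vertices and only one center.
\item[(2)] For every $k\geq 1$ there are constants $c$ and $\sigma<1$, and infinitely many locally connected $K_{1,5}$-free graphs $G\in\mathcal{C}$ of minimum degree at least $k$, with the following properties. The centers of $G$ are pairwise at distance at least $3$, every center has a $k$-connected neighborhood, and every path of $G$ has at most $c|V(G)|^{\sigma}$ vertices. For $k\leq 3$ one can take $\sigma=\log 4/\log 5<0.862$.
\item[(3)] Deciding whether a graph in $\mathcal{C}$ is hamiltonian is NP-complete.
\end{itemize}
\end{theorem}

Part (2) rules out a whole family of possible repairs. Consider the condition $\kappa(B(v))\geq f(\alpha(B(v)))$, where $f:\mathbb{N}\to\mathbb{N}$. To include Theorem \ref{ThOS} we need $f(1),f(2)\leq 2$. Taking $k\geq\max\{f(3),f(4)\}$, we see that no such $f$ forces hamiltonicity, however fast it grows. Part (2) also shows that the 2-factor in Theorem \ref{ThCSS} may need $\Omega(n^{1-\sigma})$ cycles in a graph of order $n$. By part (3), the exceptions to Conjecture \ref{CoSaito} have no polynomially checkable description unless $\mathrm{P}=\mathrm{NP}$.

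Our second main result shows that the star $K_{1,5}$ in part (2) is best possible. Let $\mathcal{G}_k$ be the class of connected, locally connected graphs of order at least 4 whose centers are pairwise nonadjacent and have $k$-connected neighborhoods.

\begin{theorem}\label{ThStar}
Let $k\geq 3$ and $r\geq 3$. The following statements are equivalent.
\begin{itemize}
\item[(1)] Every $K_{1,r}$-free graph in $\mathcal{G}_k$ is hamiltonian.
\item[(2)] Every $K_{1,r}$-free graph in $\mathcal{G}_k$ has a spanning $\varTheta$-subgraph.
\item[(3)] Every $K_{1,r}$-free graph in $\mathcal{G}_k$ has a Hamilton path.
\item[(4)] $r\leq 4$.
\end{itemize}
\end{theorem}

The closest earlier result to the positive part of Theorem \ref{ThStar} is due to Ryj\'a\v{c}ek \cite{Ry}. He proved hamiltonicity for connected, locally connected $K_{1,4}$-free graphs of order at least 3 in which the centers are pairwise nonadjacent and the neighborhood of each center is dominated by at most two of its vertices.

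All our counterexamples have 2-cuts. We therefore do not decide Conjecture \ref{CoSaito} for 3-connected graphs, nor the conjecture of Oberly and Sumner for $k\geq 2$.

The rest of the paper has four sections. Section 2 describes the counterexamples, and Section 3 collects the lemmas. Theorem \ref{ThMain} is proved in Section 4, and Theorem \ref{ThStar} in Section 5.

\section{Locally connected graphs without long paths}

\subsection{Frames and crowns}

Let $F$ be a loopless multi-graph without isolated vertices. For every edge $e=uv$ of $F$, take two new adjacent vertices $u^e$ and $v^e$. We call $\{u^e,v^e\}$ a \emph{pair} and $u^ev^e$ a \emph{pair edge}. For every $u\in V(F)$, make
$$K^u=\{u^e: e\mbox{ is incident with }u\}$$
a clique. The resulting graph $T(F)$ is the \emph{frame} of $F$, and its vertices are \emph{blue}. Let $U(F)$ be obtained from $T(F)$ by adding, for every pair, a \emph{red} vertex adjacent to exactly the two vertices of that pair.

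In the terminology of Li, Sang and Wang \cite{LSW}, $U(F)$ is the unfoldment of $F$ in which every pure link is a triangle. The graph $U(K_4)$ is one of their minimal claw-free graphs without spanning $\varTheta$-subgraphs. As in \cite{LSW}, and earlier in Brousek \cite{Br}, the obstacle to a Hamilton cycle is parity. The key point here is that the pair edges cannot be used by a Hamilton cycle, and yet they can make the frame highly connected. A vertex joined to the frame then has a highly connected neighborhood, but it can correct the parity of only two cliques.

For odd $m\geq 1$, let $F_m$ be the multi-graph on four vertices in which any two vertices are joined by $m$ edges. An \emph{$m$-crown} is obtained from $T(F_m)$ by adding a vertex, the \emph{apex}, adjacent to all blue vertices. It has $12m+1$ vertices, $6m$ pairs, and four cliques $K^u$ of odd order $3m$.

\subsection{Construction of the counterexamples}

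Fix an odd $m\geq 1$ and an integer $k\geq 1$. We define graphs $R_0,R_1,\ldots$, each with a distinguished clique called its \emph{port}.
\begin{itemize}
\item $R_0$ is a copy of $K_k$, called a \emph{red clique}. Its port is its whole vertex set.
\item For $j\geq 1$, take an $m$-crown and choose one of its pairs as the port of $R_j$. For each of the other $6m-1$ pairs, take a new copy of $R_{j-1}$ and join both vertices of the pair to every vertex in the port of that copy. These $6m-1$ copies are the \emph{children} of $R_j$.
\end{itemize}
For $h\geq 1$, let $G(m,k,h)$ be obtained from $R_h$ by joining one further red clique completely to the port of $R_h$. The graph $G(1,1,1)$ is $U(K_4)$ together with an apex, see Figure \ref{Fi19}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \a in {90,210,330}{
\draw[thick] (\a:0.8)--(\a+120:0.8);
\draw[thick] (\a:2.2)--(\a-15:3.2)--(\a+15:3.2)--cycle;
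\draw[thick] (\a:0.8)--(\a:2.2)--(\a+22:1.6)--cycle;
\draw[thick] (\a+15:3.2)--(\a+105:3.2)--(\a+60:3.1)--cycle;}
\foreach \a in {90,210,330}{
\fill[blue] (\a:0.8) circle (0.1);
\fill[blue] (\a:2.2) circle (0.1);
\fill[blue] (\a-15:3.2) circle (0.1);
\fill[blue] (\a+15:3.2) circle (0.1);
\draw[red,thick,fill=white] (\a+22:1.6) circle (0.1);
\draw[red,thick,fill=white] (\a+60:3.1) circle (0.1);}
\end{tikzpicture}
\caption{The graph $U(K_4)$. Adding one vertex adjacent to the twelve solid (blue) vertices gives $G(1,1,1)$.}\label{Fi19}
\end{figure}

Adding a few dominating vertices to graphs with a parity obstacle is also the idea of the 2-tough non-hamiltonian graphs of Bauer, Broersma and Veldman \cite{BBV}. Repeated substitution is a standard way to shorten longest cycles, see for example Bondy and Simonovits \cite{BS}.

\section{Preliminaries}

\subsection{Some useful results}

We use K\"onig's theorem (see \cite{BM}): in a bipartite graph, the maximum size of a matching equals the minimum size of a vertex set meeting all edges. We also use the NP-completeness of the Hamilton path problem (see \cite{GJ}). An edge \emph{leaves} a vertex set if it has exactly one end in that set.

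\begin{lemma}\label{LeTwoCliques}
Let $v$ be a vertex of degree at least $2$. If $\langle N(v)\rangle$ is connected and $N(v)$ is the union of at most two cliques, then $v$ is not a center and $\alpha(B(v))\leq 2\leq\kappa(B(v))$.
\end{lemma}

\begin{proof}
An independent set meets each clique at most once. The graph $B(v)$ has at least three vertices. It stays connected when $v$ is deleted, and it has the dominating vertex $v$ when any other vertex is deleted.
\end{proof}

\begin{lemma}\label{LeParity}
Let $P$ be a cycle, or a path with no end-vertex in a set $X$. Then an even number of edges of $P$ leave $X$.
\end{lemma}

\begin{proof}
Every vertex of $X\cap V(P)$ has degree 2 in $P$. The sum of these degrees counts the edges of $P$ inside $X$ twice and those leaving $X$ once.
\end{proof}

\begin{lemma}\label{LeCut}
Let $X$ be a vertex set with $N(X)=\{x,y\}$, and let $P$ be a path that meets $X$ and has no end-vertex in $X$. Then $P$ has a subpath from $x$ to $y$ whose set of inner vertices is $V(P)\cap X$, and $xy\notin E(P)$.
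\end{lemma}

\begin{proof}
Every maximal subpath of $P$ in $X$ is preceded by one of $x,y$ and followed by the other. Two such subpaths, or one such subpath and the edge $xy$, would give a cycle in $P$.
\end{proof}

\subsection{The properties of crowns}

\begin{lemma}\label{LeFrame}
The frame $T(F_m)$ is $3m$-connected, and $\alpha(T(F_m))\leq 4$.
\end{lemma}

\begin{proof}
The four cliques $K^u$ cover the frame, which gives the bound on $\alpha$. Let $X$ be a set of fewer than $3m$ blue vertices. The pairs are disjoint, so $X$ meets fewer than $3m$ of them. Every edge-cut of $F_m$ has $3m$ or $4m$ edges. Hence the edges of $F_m$ whose pairs avoid $X$ form a connected spanning subgraph of $F_m$. The corresponding pair edges connect the four cliques $K^u\setminus X$, so $T(F_m)-X$ is connected.
\end{proof}

\begin{lemma}\label{LeLocal}
The graph $G=G(m,k,h)$ is connected, locally connected and $K_{1,5}$-free, and it satisfies the local Chv\'atal--Erd\H{o}s condition. Its minimum degree is at least $\min\{k,3m\}$. Every center is an apex, the apexes are pairwise at distance at least $3$, and every apex has a $3m$-connected neighborhood.
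\end{lemma}

\begin{proof}
By construction, $G$ is connected and consists of disjoint crowns and red cliques. Each pair is completely joined to exactly one clique outside its crown, which is another pair or a red clique. Each red clique is completely joined to exactly one pair. There are no other edges between these parts.

If $v$ lies in a red clique, then $N(v)$ is a clique of order $k+1$, and Lemma \ref{LeTwoCliques} applies.

Consider a blue vertex $u^e$, where $e=uv$. Let $s$ be the apex of its crown, and let $Q$ be the clique outside the crown that is joined to $\{u^e,v^e\}$. Then $N(u^e)$ is the union of the two cliques
$$(K^u\setminus\{u^e\})\cup\{s\}\quad\mbox{and}\quad Q\cup\{v^e\},$$
which are joined by the edge $sv^e$. So Lemma \ref{LeTwoCliques} applies again, and $u^e$ has degree more than $3m$.

If $s$ is an apex, then $\langle N(s)\rangle=T(F_m)$. By Lemma \ref{LeFrame},
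$$\alpha(B(s))\leq 4\leq 3m+1\leq\kappa(B(s)).$$
In particular, no vertex of $G$ has five pairwise nonadjacent neighbors. Finally, distinct apexes are nonadjacent and have disjoint neighborhoods.
\end{proof}

\begin{lemma}\label{LeMiss}
Let $X$ be one of the copies of $R_j$, $j\geq 1$, used to build $G(m,k,h)$, and let $P$ be a path with no end-vertex in $X$. Then $P$ is disjoint from at least one child of $X$.
\end{lemma}

\begin{proof}
Suppose that $P$ meets every child of $X$. Consider the crown of $X$ that contains its port, and let $s$ be its apex.

The only neighbors of a child are the two vertices of the pair joined to it. By Lemma \ref{LeCut}, each of these two vertices is incident with exactly one edge of $P$ into the child, and their pair edge is not on $P$.

If $X\neq R_h$, then $|N(X)|=2$. Otherwise $N(X)$ is the last red clique, and we treat this case at the end. By Lemma \ref{LeCut}, the vertices of $P$ in $X$ form a single subpath, whose ends lie in the port. This subpath meets the children, so its ends are the two distinct vertices of the port and the pair edge of the port is not on $P$.

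Thus $P$ contains no pair edge of the crown, and every blue vertex of the crown is incident with exactly one edge of $P$ leaving the crown. For each of the four cliques $K^u$, this accounts for $3m$ edges of $P$ leaving $K^u$. Since $3m$ is odd, Lemma \ref{LeParity} gives one more, and it must go to $s$. Hence $s$ has degree at least 4 in $P$, a contradiction.

Now let $X=R_h$. Each maximal subpath of $P$ in $X$ has both ends in the port. One of them meets a child, so it has the two port vertices as its ends and is therefore the only one. The preceding paragraph then applies without change.
\end{proof}

\section{Proof of Theorem \ref{ThMain}}

\begin{proof}[Proof of (1)]
Let $G=G(1,1,1)$. It has twelve blue vertices, six red vertices and an apex $s$. By Lemma \ref{LeLocal}, $G\in\mathcal{C}$ and no vertex other than $s$ is a center.

Suppose that $C$ is a Hamilton cycle of $G$. Every red vertex has degree 2, so $C$ contains both of its edges. It follows that $C$ contains no pair edge, since such an edge would close a triangle. Therefore exactly three edges of $C$ go from each triangle $K^u$ to red vertices. By Lemma \ref{LeParity}, another edge of $C$ leaves $K^u$, and it must go to $s$. There are four triangles $K^u$, so $s$ has degree at least 4 in $C$, a contradiction. Since $G$ is not hamiltonian, Theorem \ref{ThOS} shows that $s$ is indeed a center.
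\end{proof}

\begin{proof}[Proof of (2)]
Let $m$ be the least odd positive integer with $3m\geq k$, and set $q=6m-1\geq 5$. Let $G=G(m,k,h)$, and let $n$ be its order. By Lemma \ref{LeLocal}, only the bound on paths remains to be proved.

Let $P$ be a path of $G$. For $0\leq i\leq h$, the construction uses $q^i$ pairwise disjoint copies of $R_{h-i}$ inside $R_h$. Let $a_i$ be the number of them that meet $P$, so $a_0\leq 1$. For $i<h$, at most two of these copies contain an end-vertex of $P$. In each of the others, $P$ meets at most $q-1$ children by Lemma \ref{LeMiss}. Hence
$$a_{i+1}\leq(q-1)a_i+2.$$
As $q-1\geq 3$, this gives $a_{i+1}+1\leq(q-1)(a_i+1)$, and so $a_i\leq 2(q-1)^i$.

Every crown and every red clique has at most $b=\max\{12m+1,k\}$ vertices. Counting the last red clique separately, we get
$$|V(P)|\leq b+b\sum_{i=0}^{h}a_i\leq 5b(q-1)^h.$$
On the other hand, $n\geq q^h$. Thus $|V(P)|\leq 5bn^{\sigma}$ with $\sigma=\log(q-1)/\log q<1$. Letting $h$ grow gives infinitely many graphs. If $k\leq 3$, then $m=1$ and $q=5$.
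\end{proof}

\begin{proof}[Proof of (3)]
The problem is in NP. We reduce the Hamilton path problem to it. Let $H$ be a graph of order $n\geq 1$. Set $t=n+1$, and let $m$ be the odd number in $\{n+3,n+4\}$. Let $F$ be the multi-graph with vertices $o,a_1,b_1,\ldots,a_t,b_t$, in which $o$ is joined to each other vertex by $m$ edges and there are no further edges.

Take the disjoint union of $U(F)$, $H$ and a clique $S=\{s,s',s_1,\ldots,s_t\}$ of order $n+3$. Join $S$ completely to $K^o\cup V(H)$, and join each $s_i$ completely to $K^{a_i}\cup K^{b_i}$. The resulting graph $G$ is connected and can be built in polynomial time.

\begin{claim}\label{ClInClass}
$G\in\mathcal{C}$.
\end{claim}

\begin{proof}
We check each vertex $v$ of $G$.

\underline{Case A. $v$ is red.} Then $B(v)$ is a triangle.

\underline{Case B. $v$ is blue.} Let $v=u^e$, let $v'$ be the other vertex of its pair, and let $i$ be such that $e$ is incident with $a_i$ or $b_i$. Then $N(v)$ is the union of two cliques. One is $(K^u\setminus\{v\})\cup(N(v)\cap S)$, and the other consists of $v'$ and a red vertex. They are joined by the edge $s_iv'$, so Lemma \ref{LeTwoCliques} applies.

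\underline{Case C. $v\in V(H)$.} Then $B(v)$ lies in $V(H)\cup S$, and each of the $n+3$ vertices of $S$ is adjacent to all other vertices of $B(v)$. Hence $\alpha(B(v))\leq n<n+3\leq\kappa(B(v))$.

\underline{Case D. $v\in S$.} Then $B(v)$ consists of $V(H)$, the clique $S\cup K^o$, and, if $v=s_i$, the cliques $K^{a_i}$ and $K^{b_i}$. So $\alpha(B(v))\leq n+3$. Delete at most $n+2$ vertices from $B(v)$. Some vertex of $S$ remains, and it is adjacent to all other remaining vertices of $V(H)\cup S\cup K^o$. Each of $K^{a_i},K^{b_i}$ is joined to $K^o$ by $m\geq n+3$ disjoint pair edges, one of which remains. So the remaining graph is connected, and $\kappa(B(v))\geq n+3$.
\end{proof}

\begin{claim}\label{ClReduction}
$G$ is hamiltonian if and only if $H$ has a Hamilton path.
\end{claim}

\begin{proof}
Let $C$ be a Hamilton cycle of $G$. As in (1), $C$ contains all edges at red vertices and no pair edge. Since $m$ is odd, Lemma \ref{LeParity} shows that $C$ has an edge from $s_i$ to $K^{a_i}$ and an edge from $s_i$ to $K^{b_i}$, for every $i$. Hence every edge of $C$ leaving $V(H)$ goes to $s$ or $s'$. Now $C-\{s,s'\}$ consists of at most two paths, each contained in $H$ or disjoint from $H$. One of them contains a blue vertex, so the other is a Hamilton path of $H$.

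Conversely, let $Q$ be a Hamilton path of $H$. For each $i$, start in $K^o$ and traverse the $m$ paths of length 2 from $K^o$ through a red vertex to $K^{a_i}$, in alternating directions, joining consecutive ones by clique edges. As $m$ is odd, we finish in $K^{a_i}$. Continue through $s_i$ to $K^{b_i}$, and traverse the $m$ such paths between $K^{b_i}$ and $K^o$ in the same way. This gives a path $P_i$ with both ends in $K^o$. The paths $P_1,\ldots,P_t$ partition $V(U(F))\cup\{s_1,\ldots,s_t\}$. Therefore $sP_1P_2\cdots P_ts'Qs$ is a Hamilton cycle of $G$.
\end{proof}

Claims \ref{ClInClass} and \ref{ClReduction} complete the reduction.
\end{proof}

\section{Proof of Theorem \ref{ThStar}}

A locally connected graph of order at least 4 is not a cycle. So (1) implies (2), and (2) implies (3). The graphs in Theorem \ref{ThMain}(2) are $K_{1,5}$-free and lie in $\mathcal{G}_k$, and the large ones have no Hamilton path. So (3) implies (4). It remains to show that (4) implies (1), which follows from the next result. Its proof extends the cycle exchange method of Oberly and Sumner \cite{OS}.

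\begin{theorem}\label{ThPositive}
Let $G$ be a connected, locally connected $K_{1,4}$-free graph of order at least $3$. If the centers of $G$ are pairwise nonadjacent and have $3$-connected neighborhoods, then $G$ is hamiltonian.
\end{theorem}

\begin{proof}
A vertex of degree at least 2 lies in a triangle, so $G$ has a cycle. Let $C$ be a longest cycle. Suppose that $G-V(C)$ has a component $D$, and set $A=N(V(D))\subseteq V(C)$. Then $A\neq\emptyset$. For distinct $v,x\in A$, we write $vDx$ for a path from $v$ to $x$ that has at least one inner vertex and all inner vertices in $D$.

A cycle is \emph{admissible} if its vertex set is $V(C)$. On an oriented cycle, $v^-$ and $v^+$ are the predecessor and the successor of $v$. We write $C[a,b]$ for the segment from $a$ to $b$ along the orientation. If $v^-v^+\in E(G)$ and $ab$ is an edge of the cycle with $v\notin\{a,b\}$ and $va,vb\in E(G)$, then we can \emph{move $v$ into $ab$}. This means replacing $v^-vv^+$ by $v^-v^+$, and $ab$ by $avb$.

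\begin{claim}\label{ClBasic}
Let $v\in A$ and $x\in A\setminus\{v\}$. The following hold on every oriented admissible cycle.
\begin{itemize}
\item[(a)] $v^-,v^+\notin A$, and $v^+x^+\notin E(G)$.
\item[(b)] If $v$ is not a center, then $v^-v^+\in E(G)$, the vertex $v$ is adjacent to neither $x^-$ nor $x^+$, and $N(v)\subseteq V(C)\cup V(D)$.
\end{itemize}
The assertions that do not mention $x$ also hold when $A=\{v\}$.
\end{claim}

\begin{proof}
If $v^+\in A$, replace $vv^+$ by $vDv^+$. The case $v^-\in A$ is symmetric. If $v^+x^+\in E(G)$, replace $vv^+$ and $xx^+$ by $vDx$ and $v^+x^+$. Each time we get a cycle longer than $C$. This proves (a).

For (b), let $u$ be a neighbor of $v$ in $D$. By (a), $u$ is adjacent to neither $v^-$ nor $v^+$, so $v^-v^+\in E(G)$. If $vx^+\in E(G)$, replace $v^-vv^+$ by $v^-v^+$, and $xx^+$ by $xDvx^+$. This is possible because $v\neq x^+$, and it gives a longer cycle. The case $vx^-\in E(G)$ is symmetric. Finally, suppose that $v$ has a neighbor $u'$ in another component $D'$ of $G-V(C)$. By (a) applied to $D$ and $D'$, the set $\{u,u',v^+\}$ is independent, so $v$ is a center, a contradiction.
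\end{proof}

For $v\in A$, partition $N(v)$ into
$$U_v=N(v)\cap V(D),\qquad Y_v=N(v)\cap A,\qquad W_v=N(v)\setminus(V(D)\cup A).$$
Then $U_v\neq\emptyset$ and $v^+\in W_v$, and no vertex of $W_v$ has a neighbor in $D$.

\begin{claim}\label{ClNoCenter}
No vertex of $A$ is a center.
\end{claim}

\begin{proof}
Suppose that $z\in A$ is a center. Then no neighbor of $z$ is a center. By Claim \ref{ClBasic}(b), $z^+$ has no neighbor in $Y_z$. So an inclusion-minimal vertex set meeting all edges between $Y_z$ and $W_z$ avoids $U_z\cup\{z^+\}$, and it separates $U_z$ from $z^+$ in $\langle N(z)\rangle$. Such a set has at least three vertices. By K\"onig's theorem, there are three disjoint edges $y_iw_i$, $i=1,2,3$, with $y_i\in Y_z$ and $w_i\in W_z$. By Claim \ref{ClBasic}(b), every $w_i$ lies on $C$.

Choose an admissible cycle containing as many of these three edges as possible, and orient it. We show that it contains all three. Suppose that it misses $yw=y_iw_i$. By Claim \ref{ClBasic}(b), $y^-y^+\in E(G)$. If $y$ is adjacent to $w^-$ or $w^+$, move $y$ into $w^-w$ or $ww^+$, respectively. Otherwise $w^-w^+\in E(G)$, because $w$ is not a center. A neighbor of $y$ in $D$ is adjacent to neither $w$ nor $y^+$, and $y$ is not a center, so $wy^+\in E(G)$. In this case, move $w$ into $yy^+$. In either case the new admissible cycle contains $yw$, and only edges incident with $y$ or $w$ have been removed. This contradicts the choice of the cycle.

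So each $w_i$ is the predecessor or the successor of $y_i$. After renumbering, and reversing the orientation if necessary, we have $w_1=y_1^+$ and $w_2=y_2^+$. Take $u\in U_z$. By Claim \ref{ClBasic}(a), the vertices $u,z^+,y_1^+,y_2^+$ are four pairwise nonadjacent neighbors of $z$. This is impossible in a $K_{1,4}$-free graph.
\end{proof}

We return to the oriented cycle $C$ and take $v\in A$. Since $\langle N(v)\rangle$ is connected and has no edge between $U_v$ and $W_v$, there is an edge $xw$ with $x\in Y_v$ and $w\in W_v$. By Claim \ref{ClNoCenter}, neither $v$ nor $x$ is a center. By Claim \ref{ClBasic}(b), the vertex $w$ is a common neighbor of $v$ and $x$ in $V(C)\setminus A$. The situation is symmetric in $v$ and $x$, so we may assume that $v,x,w$ appear in this order along $C$.

By Claim \ref{ClBasic}(b), $v$ is adjacent to neither $x^-$ nor $x^+$, and $x$ is adjacent to neither $v^-$ nor $v^+$. Hence $v^-,v^+,x^-,x^+,w$ are five distinct vertices, and none of them is $v$ or $x$. None of them has a neighbor in $D$. As $v$ and $x$ are not centers, it follows that
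$$wv^-,\ wv^+,\ wx^-,\ wx^+\in E(G).$$
Let $C'$ be obtained from $C$ by replacing $v^-vv^+$ by $v^-v^+$ and $x^-xx^+$ by $x^-x^+$. The neighbors of $w$ on $C'$ are still $w^-$ and $w^+$.

\begin{claim}\label{ClNoSlot}
No cycle with vertex set $V(C')$ contains an edge $ab$ with $a\in N(v)$ and $b\in N(x)$.
\end{claim}

\begin{proof}
Replacing $ab$ by $avDxb$ would give a cycle longer than $C$.
\end{proof}

By Claim \ref{ClNoSlot} applied to $C'$, the vertices $w^-$ and $w^+$ are adjacent to neither $v$ nor $x$. In particular, they are distinct from $v^-$ and $v^+$. If $w^-w^+\in E(G)$, we can move $w$ into the edge $v^-v^+$ of $C'$. The new cycle contains $v^+w$, contradicting Claim \ref{ClNoSlot}. Hence $w^-w^+\notin E(G)$.

Now $x,v^+,w^-,w^+$ are four distinct neighbors of $w$, and the only possible edges among them are $v^+w^+$ and $v^+w^-$. Since $G$ is $K_{1,4}$-free, one of these two edges is present.

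\underline{Case A. $v^+w^+\in E(G)$.} In $C'$, replace the edges $v^-v^+$ and $ww^+$ by $v^-w$ and $v^+w^+$. We obtain a cycle with vertex set $V(C')$ that contains $v^-w$, contradicting Claim \ref{ClNoSlot}.

\underline{Case B. $v^+w^-\in E(G)$.} The paths $vDx$, $C[x,w^-]$, $C[v^+,x^-]$ and $C[w,v]$, together with the edges $w^-v^+$ and $x^-w$, form a cycle. It contains $V(C)$ and a vertex of $D$, contradicting the choice of $C$.

Therefore $C$ is a Hamilton cycle of $G$.
\end{proof}

\end{document}
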